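# Tight Bounds for Generalized Dominating Set on Graphs of Bounded Clique-Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma,\rho$ be sets of non-negative integers. A vertex set $S$ is a $(\sigma,\rho)$-set if $|N(v)\cap S|$ lies in $\sigma$ for every $v\in S$ and in $\rho$ for every $v\notin S$. On bounded-treewidth graphs, the optimal running time for finding a minimum $(\sigma,\rho)$-set is known whenever each set is finite or of the form $\mathbb Z_{\ge c}$. For clique-width, tight bounds were known only for isolated members of the family, such as Dominating Set.

We determine the optimal running time on clique-width for all of these pairs, and also for arbitrary cofinite $\rho$. We give an explicit integer $c_{\sigma,\rho}$ and a deterministic algorithm with running time $c_{\sigma,\rho}^{\,k}\cdot n^{O(1)}$ on graphs given by a $k$-expression. Under the Primal Pathwidth Strong Exponential Time Hypothesis, no smaller base is possible, even for linear expressions. The base is $2$ for Perfect Code, $3$ for Independent Dominating Set, $5$ for Perfect Dominating Set, and $(p+1)^2$ for $p$-Dominating Set. For finite sets it is a maximum over the factorizations of a modulus determined by $\sigma$ and $\rho$.

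## 1 Introduction

Clique-width [5] is the standard extension of treewidth to dense graphs. Many problems can be solved in time $c^k\cdot n^{O(1)}$ when the graph is given by a $k$-expression, and one would like to know the smallest possible $c$. Questions of this kind were first answered for treewidth by Lokshtanov, Marx, and Saurabh [17]. For clique-width, answers are known for problems such as $q$-Coloring [14] and Steiner Tree [3], and they usually differ from the answers for treewidth.

Most of these lower bounds were stated under the Strong Exponential Time Hypothesis, whose refutation has recently been announced (see [9]). We use a weaker hypothesis of Lampis, which is not affected by these developments [16].

**Hypothesis 1.1 (pw-SETH [15]).** There is no $\varepsilon>0$ such that 3-SAT, given a path decomposition of width $\mathsf{pw}$ of the primal graph, can be solved in time $(2-\varepsilon)^{\mathsf{pw}}\cdot|I|^{O(1)}$.

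**Generalized domination.** Telle [19] introduced $(\sigma,\rho)$-sets as a common language for domination-type problems. We study the following problem, where $\sigma$ and $\rho$ are fixed nonempty sets, each finite or cofinite.

> **$(\sigma,\rho)$-MinDomSet**
> *Input:* A graph $G$ and an integer $\ell$.
> *Question:* Does $G$ have a $(\sigma,\rho)$-set of size at most $\ell$?

If $0\in\rho$, the empty set is a solution, so we always assume $0\notin\rho$. A set of the form $\mathbb Z_{\ge c}$ is called *simple cofinite*.

For treewidth, the optimal base is known for all finite and simple cofinite sets. The algorithms are due to van Rooij [18] and Focke et al. [7], and the lower bounds to Focke et al. [8] and Greilhuber and Marx [10]. Focke et al. discovered that the base drops when each of $\sigma$ and $\rho$ lies in a single residue class modulo some $m\ge2$. Cofinite sets that are not simple lead to questions about representative sets, which these papers leave open.

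For clique-width, single-exponential algorithms follow from the work of Bui-Xuan, Telle, and Vatshelle [4], who do not optimize the base. Bodlaender et al. [2] solve Dominating Set with base $4$, and Katsikarelis, Lampis, and Paschos [13] give the matching lower bound. See also Hegerfeld and Kratsch [11] for Total Dominating Set. To our knowledge, there was no general answer to the following question.

> *Given $\sigma$ and $\rho$, what is the optimal base for $(\sigma,\rho)$-MinDomSet parameterized by clique-width?*

**Our contribution.** We answer this question with an explicit formula.

**Definition 1.2 (The base $c_{\sigma,\rho}$).** Let $s=\max\sigma$ if $\sigma$ is finite, and otherwise let $s\ge0$ be least with $\mathbb Z_{\ge s}\subseteq\sigma$. Define $r\ge1$ from $\rho$ in the same way. Let $m_0$ be the greatest common divisor of all differences within $\sigma$ and all differences within $\rho$. Put $m=m_0$, unless both sets are singletons, in which case $m_0=0$ and $m$ is any prime larger than $s$ and $r$.

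- **Case F: both sets are finite.** With $e,f$ ranging over positive integers, let
$$c_{\sigma,\rho}=\max_{ef=m}\left(\left\lfloor\frac{\min(s,r)}e\right\rfloor\left\lfloor\frac{\min(s,r)}f\right\rfloor+\left\lfloor\frac re\right\rfloor+\left\lfloor\frac{\max(s,r)}f\right\rfloor+1\right).$$
- **Case C: $\rho$ is cofinite.** Let $c_{\sigma,\rho}=d^2+2r+1$, where $d=s$ if $\sigma$ is finite and $d=\max(s,r)$ otherwise.
- **Case M: $\rho$ is finite and $\sigma$ is cofinite.** Let $c_{\sigma,\rho}=(r+1)^2+\max(1,s-r)$.

**Main Theorem 1.3.** *Let $\sigma,\rho$ be nonempty finite or cofinite sets with $0\notin\rho$. Given a $k$-expression $\Phi$ of a graph $G$, one can deterministically compute the set of all sizes of $(\sigma,\rho)$-sets of $G$ in time $c_{\sigma,\rho}^{\,k}\cdot|\Phi|^{O(1)}$.*

Call $(\sigma,\rho)$ *tame* if $\sigma$ is finite, or $\sigma$ is simple cofinite, or $s\le r$. This covers every pair of finite or simple cofinite sets, and it allows $\rho$ to be an arbitrary cofinite set.

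**Main Theorem 1.4.** *Let $\sigma,\rho$ be a tame pair of nonempty finite or cofinite sets with $0\notin\rho$, and let $\varepsilon>0$. Unless the pw-SETH fails, $(\sigma,\rho)$-MinDomSet cannot be solved in time $(c_{\sigma,\rho}-\varepsilon)^k\cdot|\Phi|^{O(1)}$, even if the given $k$-expression $\Phi$ is linear.*

For pairs that are not tame we prove only the upper bound. Table 1 lists some special cases.

| Problem | $\sigma$ | $\rho$ | Treewidth | Clique-width |
|---|---|---|---|---|
| Dominating Set | $\mathbb Z_{\ge0}$ | $\mathbb Z_{\ge1}$ | $3$ | $4$ |
| $p$-Dominating Set | $\mathbb Z_{\ge0}$ | $\mathbb Z_{\ge p}$ | $p+2$ | $(p+1)^2$ |
| Total Dominating Set | $\mathbb Z_{\ge1}$ | $\mathbb Z_{\ge1}$ | $4$ | $4$ |
| Independent Dominating Set | $\{0\}$ | $\mathbb Z_{\ge1}$ | $3$ | $3$ |
| Dominating $p$-Regular Subgraph | $\{p\}$ | $\mathbb Z_{\ge1}$ | $p+3$ | $p^2+3$ |
| Perfect Dominating Set | $\mathbb Z_{\ge0}$ | $\{1\}$ | $3$ | $5$ |
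| Perfect Code | $\{0\}$ | $\{1\}$ | $2$ | $2$ |
| Total Perfect Dominating Set | $\{1\}$ | $\{1\}$ | $2$ | $2$ |

*Table 1. Optimal bases. The treewidth column is from [7, 8, 10, 18].*

Two features of the classification have no counterpart for treewidth.

- **All divisors of the modulus matter.** For $\sigma=\rho=\{2,6\}$ we have $m=4$. The trivial factorizations give $14$, but $4=2\cdot2$ gives the true base $16$.
- **Gaps in a cofinite $\rho$ are harmless.** Different vertices of one label class can test different shifts of $\rho$. As a result, only the largest integer missing from $\rho$ affects the base.

Section 2 outlines the proofs. Main Theorem 1.3 is proved in Section 4, and Main Theorem 1.4 in Sections 5 and 6.

## 2 Technical Overview

### 2.1 The Algorithm

Each label class is completely joined to the set of neighbors that it will acquire later. A solution is summarized at this label by a pair $(a,b)$: it selects $a$ vertices of the class and $b$ of the future neighbors. We group the possible pairs into *cells*. In Cases C and M there are at most $c_{\sigma,\rho}$ cells per label.

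In Case F there may be more cells, but few combinations of them can occur. For a fixed vector $b$, the vectors $a$ lie in one coset of a lattice $\Lambda$. Differences of vectors $b$ are orthogonal to $\Lambda$ modulo $m$. This extends the orthogonality argument of Focke et al. [7], in which $a$ is a $0/1$-vector. If a coordinate of $a$ is determined modulo $f$, then the same coordinate of $b$ is determined modulo $m/f$. This is where the factorizations come from.

The main difficulty is to process a disjoint union in time proportional to the table size. In Case F we use a cyclic convolution in a basis adapted to $\Lambda$, and we detect wrap-around by checksums, as is done in [7, 18]. In the other cases we use Yates's algorithm [20] with Bini's interpolation technique [1].

### 2.2 The Lower Bound

As in [6, 8, 10], we first prove hardness in the presence of *relations*, which list the allowed selections on parts of the graph, and then replace the relations by gadgets.

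The main new tool is a completion lemma (Lemma 5.1). It takes any list of prescribed behaviors on a set of ports and builds a graph that has a solution for each of them. Apart from a parity condition, it needs only a congruence that mirrors the orthogonality used by the algorithm. All the resulting solutions have the same size.

Values are passed between such graphs as words in which every state occurs equally often, a variant of the constant-weight encodings of [8]. To remove the relations we use an idea of Greilhuber and Marx [10]: for cofinite $\rho$, it suffices to enforce the superset-closure of a relation, and the size bound does the rest.

## 3 Preliminaries

We write $\mathbb N=\mathbb Z_{\ge0}$, $[x,y]$ for an integer interval, and $c=c_{\sigma,\rho}$. Graphs are finite and simple. Given a set $S$ of *selected* vertices, the *degree set* of a vertex is $\sigma$ if it is selected and $\rho$ otherwise. A vertex is *satisfied* if its number of selected neighbors lies in its degree set.

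### 3.1 Clique-Width

A *$k$-expression* builds a graph with vertex labels in $[1,k]$ by four operations:

- create a labeled vertex;
- take a disjoint union;
- relabel all vertices of label $i$ to $j$;
- *join* two distinct labels, that is, add all edges between them.

It is *linear* if every union has a single vertex as one operand. In polynomial time, an expression can be made *irredundant*, meaning that no join adds an edge that is already present [5]. We also delete joins that involve an empty class.

### 3.2 Known Results

In 2-CSP-$B$, variables range over an alphabet of size $B$, and each constraint lists the accepted pairs of values for two variables.

**Theorem 3.1 (Lampis [15, Theorem 3.2]).** *Let $B\ge3$ and $\varepsilon>0$. Unless the pw-SETH fails, 2-CSP-$B$ cannot be solved in time $(B-\varepsilon)^{\mathsf{pw}}\cdot|I|^{O(1)}$, given a path decomposition of width $\mathsf{pw}$ of the primal graph.*

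We also use a standard consequence of the Erdős–Gallai and Gale–Ryser theorems.

**Fact 3.2.** *For every $\Delta$ there is an $N_0$ with the following properties. A sequence over $[0,\Delta]$ with even sum at least $N_0$ is the degree sequence of a graph. Two sequences over $[0,\Delta]$ with the same sum, at least $N_0$, are the degree sequences of the two sides of a bipartite graph.*

## 4 The Algorithm

Fix an irredundant $k$-expression of an $n$-vertex graph $G$. For a node $t$, let $G_t$ be the graph built at $t$, with vertex set $V_t$ and label classes $X_i$.

By irredundancy, all vertices of a nonempty class $X_i$ acquire the same set $Y_i$ of new neighbors after $t$. Label $i$ is *live* if $X_i$ and $Y_i$ are both nonempty. Let $I_t$ be the set of live labels, and put $\alpha_i=|X_i|$ and $\beta_i=|Y_i|$.

A *partial solution* at $t$ is a pair $(S,b)$ with $S\subseteq V_t$ and a *promise* $b\in\mathbb N^{I_t}$, such that $|N_{G_t}(v)\cap S|+b_i$ lies in the degree set of $v$ for all $i$ and all $v\in X_i$. Here $b_i=0$ if $i$ is not live. We write $a_i(S)=|S\cap X_i|$.

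### 4.1 Cells

Fix a live label and drop its index. Let $S^*$ be a $(\sigma,\rho)$-set of $G$, and put $a=|S^*\cap X|$ and $b=|S^*\cap Y|$. Since $X$ is completely joined to $Y$ in $G$,
$$\begin{aligned}a>0&\Rightarrow b\le\sup\sigma,&\qquad a<\alpha&\Rightarrow b\le\sup\rho,\\ b>0&\Rightarrow a\le\sup\sigma,& b<\beta&\Rightarrow a\le\sup\rho.\end{aligned}\tag{1}$$

We define a family of pairwise disjoint *cells* $A\times B\subseteq\mathbb N^2$, and call $A$ and $B$ the first and second *side* of the cell. Let $\langle x\rangle_\theta$ be $\{x\}$ if $x<\theta$, and $\mathbb Z_{\ge\theta}$ otherwise.

**Case F.** The cells are the singletons $\{(a,b)\}$ with $o(b)\le a<o(b)+w(b)$, as given by the following table.

| Subcase | Range of $b$ | $o(b)$ | $w(b)$ |
|---|---|---|---|
| $s\le r$ | $b=0$ | $0$ | $r+1$ |
| | $1\le b\le s$ | $0$ | $s+1$ |
| | $s<b\le r$ | $0$ | $1$ |
| $s>r$ and $\beta\le r$ | $0\le b<\beta$ | $0$ | $r+1$ |
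| | $b=\beta$ | $0$ | $s+1$ |
| $s>r$ and $\beta>r$ | $0\le b\le r$ | $0$ | $r+1$ |
| | $r<b\le s$ | $\alpha$ | $1$ |

**Case C.** The cells are the sets $\langle a\rangle_r\times\{0\}$ and $\{0\}\times\langle b\rangle_r$, together with one cell for each $(a,b)\in[1,d]^2$. This cell is $\{(a,b)\}$ if $\sigma$ is finite, and $\langle a\rangle_d\times\langle b\rangle_d$ otherwise. There are $d^2+2r+1=c$ cells.

**Case M.** Put $h=\max(s,r+1)$.

- If $\beta>r$, the cells are the singletons in $[0,r]^2$ and the sets $\{\alpha\}\times\langle b\rangle_h$ with $b>r$.
- If $\beta\le r$, the cells are the singletons in $[0,r]\times[0,\beta-1]$ and the sets $\langle a\rangle_h\times\{\beta\}$.

In both subcases there are at most $(r+1)^2+h-r=c$ cells.

**Observation 4.1.** *Every pair arising from a $(\sigma,\rho)$-set of $G$ lies in a cell. Moreover, if $(S,b)$ is a partial solution and $(a_i(S),b_i)\in A\times B$, then replacing $b_i$ by any element of $B$ gives a partial solution.*

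*Proof.* The first statement follows from (1). For the second, $B$ is a singleton or of the form $\mathbb Z_{\ge\theta}$. In the latter case, the definition of the cells shows that the degree set of every vertex of $X_i$ contains $\mathbb Z_{\ge\theta}$. ∎

### 4.2 The Dynamic Program

An *entry* at $t$ consists of a size $\ell$ and a cell $\kappa_i$ for each $i\in I_t$. A partial solution $(S,b)$ *realizes* the entry if $|S|=\ell$ and $(a_i(S),b_i)\in\kappa_i$ for all $i\in I_t$. We compute sets $T_t$ of entries with two invariants.

- **(I1)** Every entry in $T_t$ is realized.
- **(I2)** For each $(\sigma,\rho)$-set $S^*$ of $G$, the set $T_t$ contains the entry realized by $S^*\cap V_t$ with the promise $(|S^*\cap Y_i|)_{i\in I_t}$.

No label is live at the root, so its table lists exactly the sizes of the $(\sigma,\rho)$-sets of $G$. Each rule below includes the choice made by $S^*$, which gives (I2). We therefore verify only (I1).

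**Leaves.** Try both selections of the vertex and all promises up to $n$.

**Unions and relabelings.** Consider two disjoint classes with the same set $Y$. Their cells $\kappa',\kappa''$ *combine* to a cell $\kappa$ of their union if there are $(a',b)\in\kappa'$ and $(a'',b)\in\kappa''$ with $(a'+a'',b)\in\kappa$. Inspection of the cells shows that $\kappa$, if it exists, is unique. Furthermore, $a'+a''$ then lies in the first side of $\kappa$ for all $a',a''$ in the first sides of $\kappa',\kappa''$. Indeed, if one of the two cells has an infinite first side, then $\kappa$ equals that cell.

At a union node, $T_t$ consists of all label-wise combinations of an entry of one child with an entry of the other, with the sizes added. If a live label is empty in a child, it may take there any cell (defined with $\alpha=0$) that contains a pair $(0,b)$.

At a relabeling that merges two live classes, we combine their two cells in each entry. Other relabelings only rename labels. In all cases, Observation 4.1 lets us give the combined classes a common promise, so (I1) holds.

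**Joins.** Suppose that $t$ joins labels $i$ and $j$, and let $\beta_i,\beta_j$ refer to $t$. In the child, the corresponding values are $\beta_i+\alpha_j$ and $\beta_j+\alpha_i$.

For each entry of the child, with cells $\kappa'_i$ and $\kappa'_j$, consider all $a_i\le\alpha_i$, $a_j\le\alpha_j$, $b_i\le\beta_i$ and $b_j\le\beta_j$ in $\mathbb N$ such that
$$(a_i,\,b_i+a_j)\in\kappa'_i\qquad\text{and}\qquad(a_j,\,b_j+a_i)\in\kappa'_j.$$
Replace $\kappa'_i$ and $\kappa'_j$ by the cells at $t$ that contain $(a_i,b_i)$ and $(a_j,b_j)$, and store the result. A label that is no longer live is dropped. If a live label has no such cell, the candidate is discarded.

To verify (I1), let $S$ be the set in a partial solution realizing the child's entry. If $a_i(S)=a_i$ and $a_j(S)=a_j$, then Observation 4.1 shows that $S$ realizes the new entry with promises $b_i,b_j$.

Suppose that $a_j(S)\ne a_j$. Then the first side of $\kappa'_j$ is some $\mathbb Z_{\ge\theta}$, which contains both numbers. We claim that the second side of $\kappa'_i$ contains $\mathbb Z_{\ge\theta}$, and that $(a_j(S),b_j)$ and $(a_j,b_j)$ lie in the same cell at $t$ if $j$ is live. There are three possibilities.

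- In Case C, $\kappa'_j=\mathbb Z_{\ge r}\times\{0\}$. Then $a_i=b_j=0$ and $\kappa'_i=\{0\}\times\mathbb Z_{\ge r}$.
- In Case C, $\sigma$ is cofinite and $\theta=d$. Then no cell distinguishes two values that are at least $d$.
- In Case M, $\theta=h$. Then $b_i+a_j\ge h$, so the second side of $\kappa'_i$ is $\mathbb Z_{\ge h}$. Also $b_j+a_i=\beta_j+\alpha_i\le r$, which forces $b_j=\beta_j\le r$.

The claim holds each time, and the same applies with $i$ and $j$ exchanged. By Observation 4.1, $S$ realizes the new entry.

Leaves, relabelings and joins take polynomial time per entry. It remains to bound the table sizes and to implement unions.

### 4.3 Both Sets Are Finite

Fix a node $t$. Let $M$ be the adjacency matrix of $G_t$ minus $(s-r)$ times the identity matrix. Let $E$ be the $V_t\times I_t$ incidence matrix of the live classes.

All elements of $\sigma$ are congruent to $s$ modulo $m$, and all elements of $\rho$ are congruent to $r$. Hence a partial solution $(S,b)$, where $S$ has characteristic vector $x$, satisfies
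$$Mx+Eb\equiv r\mathbf 1\pmod m,\qquad a(S)=E^{\mathsf T}x.\tag{2}$$
Define the lattice
$$\Lambda=\{E^{\mathsf T}\xi:\ \xi\in\mathbb Z^{V_t},\ M\xi\equiv0\pmod m\}.$$
It contains $m\mathbb Z^{I_t}$ and can be computed in polynomial time by integer linear algebra.

**Lemma 4.2.** *Let $(S,b)$ and $(S',b')$ be partial solutions at $t$. Then $\lambda\cdot(b-b')\equiv0\pmod m$ for every $\lambda\in\Lambda$. If $b=b'$, then $a(S)-a(S')\in\Lambda$.*

*Proof.* By (2), $M(x-x')\equiv-E(b-b')$. This gives the second statement. For $\lambda=E^{\mathsf T}\xi$, the symmetry of $M$ gives
$$\lambda\cdot(b-b')=\xi\cdot E(b-b')\equiv-(M\xi)\cdot(x-x')\equiv0.\qquad∎$$

**Lemma 4.3.** *In polynomial time, one can order $I_t$ as $1,\dots,k'$, split it into at most $m$ intervals called layers, and find a basis $h_1,\dots,h_{k'}$ of $\Lambda$ with the following properties. The entry $f_i:=h_i[i]$ is a positive divisor of $m$, and $h_i$ vanishes on all other coordinates of its own layer and of earlier layers.*

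*Proof.* Start with $\Lambda_0=\Lambda$. In step $i$, project $\Lambda_{i-1}$ to each unchosen coordinate and take the positive generator of the image. Choose as coordinate $i$ one whose generator $f_i$ is smallest. Pick $h_i\in\Lambda_{i-1}$ with $h_i[i]=f_i$, and set $\Lambda_i=\{\lambda\in\Lambda_{i-1}:\lambda_i=0\}$. This yields a triangular basis, and $f_i$ divides $m$ because $m\mathbb Z^{I_t}\subseteq\Lambda$.

Over time, the generator of a coordinate can only be replaced by a multiple. Hence $f_1\le f_2\le\cdots$. Let the layers be the maximal intervals on which $f_i$ is constant.

Consider a layer with value $f$ that starts at $j$. In step $j$, the generator of each coordinate of this layer is at least $f$ and divides $f$, so it equals $f$. Thus every vector of $\Lambda_{j-1}$ is divisible by $f$ throughout the layer. We can therefore clear the other entries of each $h_i$ within its layer by subtracting multiples of later basis vectors of that layer. ∎

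Let $\mathcal B$ be the set of promises of partial solutions at $t$ whose coordinates all lie in the ranges of the table in Section 4.1. For $b\in\mathcal B$, put $N_i(b)=\lceil w_i(b_i)/f_i\rceil$.

In a coset of $\Lambda$, coordinate $i$ is determined modulo $f_i$ by the earlier coordinates. So a box with at most $w_i(b_i)$ consecutive values in each coordinate $i$ contains at most $\prod_iN_i(b)$ points of the coset. These points can be listed coordinate by coordinate, in time $\prod_iN_i(b)\cdot n^{O(1)}$.

**Lemma 4.4.** $\sum_{b\in\mathcal B}\prod_iN_i(b)\le c^{k'}$. *In particular, $|T_t|\le(n+1)c^k$.*

*Proof.* Put $e_i=m/f_i$. If $b,b'\in\mathcal B$ agree on all coordinates after $i$, then
$$f_i(b_i-b'_i)=h_i\cdot(b-b')\equiv0\pmod m,$$
so $b_i\equiv b'_i\pmod{e_i}$. By summing over $b_1$, then over $b_2$, and so on, it suffices to show that
$$\sum_{b\equiv b_0\ (\mathrm{mod}\ e)}\lceil w(b)/f\rceil\le c$$
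for a single label, whenever $ef=m$ and for every $b_0$.

In the first and third subcases, $w$ is non-increasing, so $b_0=0$ is worst. In the second, at most $\lfloor r/e\rfloor+1$ values of $b$ occur, and at most one has $w(b)=s+1$. The three sums are therefore at most, respectively,
$$\lfloor\tfrac se\rfloor\lfloor\tfrac sf\rfloor+\lfloor\tfrac re\rfloor+\lfloor\tfrac rf\rfloor+1,\qquad\lfloor\tfrac re\rfloor\lfloor\tfrac rf\rfloor+\lfloor\tfrac re\rfloor+\lfloor\tfrac sf\rfloor+1,\qquad\lfloor\tfrac re\rfloor\lfloor\tfrac rf\rfloor+\lfloor\tfrac rf\rfloor+\lfloor\tfrac se\rfloor+1.$$
Each is the term of Definition 1.2 for $(e,f)$ or for $(f,e)$. The bound on $|T_t|$ follows from (I1) and Lemma 4.2. ∎

**Lemma 4.5.** *In Case F, a union node $t$ can be processed in time $c^k\cdot n^{O(1)}$.*

*Proof.* Sort the promises in the two child tables by their restriction to the labels live in both children. Each matching pair gives a distinct promise $b\in\mathcal B$, and we treat these separately.

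Fix $b$. Let $P$ and $Q$ be the sets of vectors $a$ stored with this promise in the two children, padded with zeros. The matrix $M$ is block diagonal, so the proof of Lemma 4.2 shows that each of $P$ and $Q$ lies in one coset of $\Lambda$. Hence $|P|,|Q|\le\prod_iN_i$, where $N_i=N_i(b)$.

We must find the points of $P+Q$ in the box $\prod_i[o_i,\,o_i+w_i-1]$, with $o_i=o_i(b_i)$ and $w_i=w_i(b_i)$. Note that $p_i+q_i\ge o_i$ for all $p\in P$ and $q\in Q$. Indeed, if $o_i\neq0$, both children select their entire class.

Let $\varphi:\Lambda\to\prod_i\mathbb Z/N_i$ send a vector to its coefficients in the basis of Lemma 4.3, the $i$-th reduced modulo $N_i$. Fix $p_0\in P$ and $q_0\in Q$. Represent an entry with vector $p$ by the group element $\varphi(p-p_0)$ times a monomial. The exponents of the monomial record the size $\ell$ and, for each layer, the sum of the coordinates of $p$ in that layer. Do the same for $Q$, using $q_0$.

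Multiply the two resulting elements of the group algebra by the fast Fourier transform. The $N_i$ and the number of variables are bounded by constants. So this takes time $\prod_iN_i\cdot n^{O(1)}$, using exact arithmetic in a fixed cyclotomic field. For each point $z$ of $p_0+q_0+\Lambda$ in the box and each size, read the coefficient at $\varphi(z-p_0-q_0)$ with the layer sums of $z$.

A pair $(p,q)$ of the right total size contributes to this coefficient exactly if $\delta=p+q-z$ satisfies $\varphi(\delta)=0$ and has sum zero on every layer. We claim that this forces $\delta=0$.

Otherwise, take the first layer on which $\delta$ is nonzero. The basis coefficients of $\delta$ vanish on all earlier layers. On this layer, $\delta_i$ is therefore $f_i$ times the $i$-th coefficient, and so it is a multiple of $f_iN_i\ge w_i$. Since $\delta_i>-w_i$, we get $\delta_i\ge0$. The layer sum is zero, so $\delta$ vanishes on the layer, a contradiction.

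The positive coefficients thus give exactly the required entries. Lemma 4.4 bounds the total time. ∎

### 4.4 Some Set Is Cofinite

Here every label has at most $c$ cells, so $|T_t|\le(n+1)c^k$.

**Lemma 4.6.** *In Cases C and M, a union node can be processed in time $c^k\cdot n^{O(1)}$.*

*Proof.* For each live label we define a subalgebra $\mathcal A$ of a product $\prod_b\mathbb Q[x]/(p_b)$.

- In Case C, $b$ ranges over $[0,\max(d,r)]$. Put $p_0=x^r(x-1)$. For $1\le b\le d$, put $p_b=x^{d+1}$ if $\sigma$ is finite and $p_b=x^d(x-1)$ otherwise. For $d<b\le r$, put $p_b=x$. The algebra consists of the tuples whose components with $b\ge r$ all have the same constant term.
- In Case M with $\beta>r$, put $p_b=x^{r+1}$ for $0\le b\le r$ and $p_b=x-1$ for $r<b\le h$. In Case M with $\beta\le r$, put $p_b=x^{r+1}$ for $0\le b<\beta$ and $p_\beta=x^h(x-1)$. The algebra is the full product.

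Associate with a cell $A\times B$ the tuple that equals $x^{\min A}$ in the components $b\in B$ and zero elsewhere. These tuples form a basis of $\mathcal A$. The product of two of them is the tuple of the combined cell, or zero if the cells do not combine. An empty class corresponds to the identity element.

Encode each child table as an element of $\bigotimes_i\mathcal A_i$, recording sizes as powers of a further variable. Then $T_t$ is the support of the product of these two elements.

To compute the product, replace the factor $x^j$ in each $p_b$ by $x(x-\eta)\cdots(x-(j-1)\eta)$. This defines an algebra $\mathcal A(\eta)$ with the same basis. The condition on constant terms is still preserved by products, since $0$ remains a root of the polynomials concerned. The structure constants are polynomials in $\eta$ of bounded degree, and $\mathcal A(0)=\mathcal A$.

For a negative integer $\eta$, each $p_b$ has distinct roots. Evaluation at these roots, counting the shared root $0$ once, is an isomorphism $\mathcal A(\eta)\to\mathbb Q^{\dim\mathcal A}$. Yates's algorithm applies the tensor product of these isomorphisms, or its inverse, in time $c^k\cdot n^{O(1)}$. In between, multiplication is pointwise.

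The product has degree $O(|I_t|)$ in $\eta$, so $O(|I_t|)$ evaluations and an interpolation give its value at $\eta=0$. All numbers have polynomial bit length. ∎

Section 4.2 and Lemmas 4.4–4.6 prove Main Theorem 1.3.

## 5 The Intermediate Lower Bound

A *relation* on a vertex set $Z$ is a nonempty family $\mathcal R$ of subsets of $Z$. It is *regular* if all its members have the same size and each member contains a vertex that lies in no other member.

In this section, we reduce to instances whose vertex set is partitioned into constant-size *units*, each carrying a regular relation. A solution of such an instance is a $(\sigma,\rho)$-set whose intersection with every unit belongs to the relation of that unit.

### 5.1 The Completion Lemma

For vectors $y,z\in\mathbb Z^W$, let $y\wedge z$ be the matrix with entries $y(u)z(u')-y(u')z(u)$ for $u,u'\in W$. We write $\mathbf e_u$ for the unit vectors.

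In the next lemma, $W$ indexes the intended solutions. The vector $\chi_v$ says in which of them the port $v$ is selected. The vectors $\iota_v$ and $x_v$ give its numbers of selected neighbors inside and outside the graph to be built.

**Lemma 5.1.** *Let $W\neq\emptyset$ and $Z$ be finite sets. For each $v\in Z$, let $\chi_v\in\{0,1\}^W$ and $\iota_v,x_v\in\mathbb N^W$ be such that $\iota_v(u)+x_v(u)$ lies in $\sigma$ if $\chi_v(u)=1$, and in $\rho$ otherwise. Assume that*

1. *all entries of $\sum_v\chi_v\wedge x_v$ lie in $m_0\mathbb Z$, and*
2. *$\sum_v\chi_v(u)x_v(u)$ is even for every $u\in W$.*

*Then there are a graph $H$ with $Z\subseteq V(H)$ and distinct sets $S_u\subseteq V(H)$, for $u\in W$, that form a regular relation and have the following properties. The set $S_u$ satisfies all vertices outside $Z$. It contains $v\in Z$ exactly if $\chi_v(u)=1$, and it contains exactly $\iota_v(u)$ neighbors of $v$.*

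*Proof.* Fix $r_0\in\rho$, so $r_0\ge1$. Fix $s_0\in\sigma$, with $s_0\ge1$ unless $\sigma=\{0\}$. Every vertex $v$ that we create has a *type* $\chi_v\in\{0,1\}^W$, and we set $S_u=\{v:\chi_v(u)=1\}$.

**Main vertices.** The main vertices are the ports and some further vertices, which have $x_v=0$. For a main vertex, define its *deviation* $\delta_v$ by
$$\iota_v+x_v=r_0\mathbf 1+(s_0-r_0)\chi_v+\delta_v.\tag{3}$$
The deviations of the ports have entries in $m_0\mathbb Z$. By assumption 1, so does the antisymmetric matrix
$$\Theta=\sum_v(\delta_v-x_v)\wedge\chi_v,$$
where the sum runs over the main vertices.

We add main vertices to make $\Theta$ zero. A new vertex is specified by its type and deviation, and (3) defines its vector $\iota_v$. Let $u\ne u'$.

- For $y\in\rho$, a vertex of type $\mathbf e_{u'}$ and deviation $(y-r_0)\mathbf e_u$ adds $(y-r_0)\,\mathbf e_u\wedge\mathbf e_{u'}$ to $\Theta$.
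- For $y\in\sigma$, a vertex of type $\mathbf e_u+\mathbf e_{u'}$ and deviation $(y-s_0)\mathbf e_u$ adds $(y-s_0)\,\mathbf e_u\wedge\mathbf e_{u'}$ to $\Theta$.

In both cases, each $\iota_v(\cdot)$ lies in the appropriate degree set. Exchanging $u$ and $u'$ reverses the sign. The available differences generate $m_0\mathbb Z$, so we can reach $\Theta=0$.

Next we make $\sum_v\chi_v(u)\delta_v(u)$ even for every $u$. If this sum is odd, then $y-s_0$ is odd for some $y\in\sigma$. We add a vertex of type $\mathbf e_u$ and deviation $(y-s_0)\mathbf e_u$. This changes neither $\Theta$ nor the sums for other elements of $W$.

**Helpers.** A *$u$-helper* is a vertex of type $\mathbf e_u$. For every $u$, attach $\iota_v(u)$ private $u$-helpers to each main vertex $v$. Now all main vertices have the right numbers of selected neighbors.

For a large even $N$, add isolated $u$-helpers until the total number of $u$-helpers is
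$$n_u=N-\sum_v\chi_v(u).$$
Then $|S_u|=N$ for every $u$, and a $u$-helper lies in $S_u$ only. So the relation is regular.

We want each $u$-helper to have $s_0$ neighbors in $S_u$, and $r_0$ neighbors in $S_{u'}$ for every $u'\ne u$. No helper exceeds these targets yet, because it has at most one neighbor and $r_0\ge1$. The only concern is $s_0=0$. But then $\sigma=\{0\}$, so $\chi_v(u)=1$ implies $\iota_v(u)=0$, and no $u$-helper is adjacent to a vertex of $S_u$.

Let $D(u,u')$ be the total number of neighbors in $S_{u'}$ that the $u$-helpers still need. For $u\ne u'$,
$$D(u,u')=r_0n_u-\sum_v\iota_v(u)\chi_v(u').$$
By (3) and $\Theta=0$, we have $\sum_v\iota_v\wedge\chi_v=r_0\,\mathbf 1\wedge\sum_v\chi_v$. The $(u,u')$ entry of the right side is $r_0(n_u-n_{u'})$. Hence $D(u,u')=D(u',u)$.

Moreover,
$$D(u,u)=s_0n_u-\sum_v\iota_v(u)\chi_v(u)=s_0N-\sum_v\chi_v(u)\bigl(2s_0+\delta_v(u)-x_v(u)\bigr),$$
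which is even by assumption 2 and the second correction above.

The individual needs are bounded by $\max(s_0,r_0)$. The totals grow with $N$, except that $D(u,u)=0$ when $s_0=0$. For large $N$, Fact 3.2 therefore provides a graph on the $u$-helpers for each $u$, and a bipartite graph between the $u$-helpers and the $u'$-helpers for each pair $u\neq u'$, that meet all remaining needs. Adding these edges completes $H$. ∎

### 5.2 States and Links

From now on, $(\sigma,\rho)$ is tame. Define
$$L(j)=[1,j]^2\cup(\{0\}\times[0,r])\cup([0,r]\times\{0\}),\qquad K=[0,r]^2\cup(\{r\}\times[0,s]).$$
In Case F, let $(e,f)$ attain the maximum in Definition 1.2. If $m_0=0$, we can and do take $(e,f)=(m,1)$. We choose class sizes $\alpha,\beta$ and a set $\Sigma$ of *states* as follows.

| Case | $\alpha$ | $\beta$ | $\Sigma$ |
|---|---|---|---|
| F, $s\le r$ | $r$ | $r$ | $\{(a,b)\in L(s):e\mid a,\ f\mid b\}$ |
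| F, $s>r$ | $r$ | $s$ | $\{(a,b)\in K:e\mid r-a,\ f\mid b\}$ |
| C | $d+2r$ | $d+2r$ | $L(d)$ |
| M, $s>r$ | $r$ | $s$ | $K$ |
| M, $s\le r$ | $r+1$ | $r+1$ | $[0,r]^2\cup\{(r+1,r+1)\}$ |

A direct count gives $|\Sigma|=c$ in every row, and all states satisfy (1).

An *output class* is an ordered set of $\alpha$ ports. In state $(a,b)$, its first $a$ vertices are selected, and it expects $b$ selected neighbors from outside its unit. Inside its unit, a port receives the following number $\iota$ of selected neighbors:

- $\max\tau-b$, if its degree set $\tau$ is finite;
- $\max(0,s-b)$, if it is selected and $\sigma$ is cofinite;
- $\max(0,r-b)+j-1$, if it is the $j$-th unselected port and $\rho$ is cofinite.

By (1), $\iota\ge0$, and $\iota+b$ always lies in the degree set of the port. An *input class* consists of $\beta$ ports and is defined in the same way, with the roles of $a$ and $b$ exchanged.

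Let $g$ be a multiple of $2c$. Let $\Omega\subseteq\Sigma^g$ be the set of words in which every state occurs exactly $g/c$ times. An *output block* consists of $g$ output classes, and an *input block* of $g$ input classes. A block *carries* a word if its classes are in the corresponding states. A *link* completely joins the $i$-th class of an output block to the $i$-th class of an input block, for every $i$.

**Lemma 5.2.** *Let the output block of a link carry $\omega\in\Omega$, and let the input block carry $\omega'\in\Omega$. All ports of the two blocks are satisfied if and only if $\omega=\omega'$.*

*Proof.* If $\omega=\omega'$, every port receives what it expects. Conversely, assume that all ports are satisfied. Consider a position with states $(a,b)$ in $\omega$ and $(a',b')$ in $\omega'$. The output class expects $b$ and receives $b'$. The input class expects $a'$ and receives $a$. We have three rules.

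- **(R1)** If the output class contains a vertex with a finite degree set, then $b'\le b$. If the input class contains one, then $a\le a'$.
- **(R2)** If $\rho$ is cofinite, then $b'\ge\min(b,r)$ and $a\ge\min(a',r)$.
- **(R3)** If $\sigma$ is simple cofinite, then $a>0$ implies $b'\ge\min(b,s)$, and $b'>0$ implies $a\ge\min(a',s)$.

Rules (R1) and (R3) follow directly from the choice of $\iota$. For (R2), every class has at least $r$ unselected ports. If $b'<\min(b,r)$, then the unselected port with index $\min(b,r)-b'$ has exactly $r-1\notin\rho$ selected neighbors. The other inequality is symmetric.

Every function of the state has the same sum over $\omega$ as over $\omega'$. We repeatedly use this to turn position-wise inequalities into equalities.

*Case F.* By (R1), $b'\le b$ and $a\le a'$ at every position. Hence $\omega=\omega'$.

*Case C.* By (R2), $\min(a,r)=\min(a',r)$ and $\min(b,r)=\min(b',r)$ at every position. So the words agree wherever one of the four coordinates is zero. If $d\le r$, they agree everywhere.

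Otherwise, tameness implies that $\sigma$ is finite or simple cofinite, and $d=s$. At all remaining positions, both classes contain selected ports. If $\sigma$ is finite, (R1) gives $b'\le b$ and $a\le a'$ there. If $\sigma$ is simple cofinite, (R3) gives $b'\ge b$ and $a\ge a'$ there. Either way, $\omega=\omega'$.

*Case M with $s>r$.* By tameness, $\sigma$ is simple cofinite. If $b'<s$, then $a\le a'$ by (R1). If $b'=s$, then $a'=r\ge a$. Hence $a=a'$ everywhere.

At the positions with $a<r$, (R1) gives $b'\le b$. At those with $a=r$, (R3) gives $b'\ge b$. The second coordinates have equal sums on each of these two groups, so $b=b'$ everywhere.

*Case M with $s\le r$.* If $(a,b)\in[0,r]^2$, then $b'\le b\le r$ by (R1), and so $(a',b')\in[0,r]^2$. The state $(r+1,r+1)$ therefore occupies the same positions in both words. At the other positions, (R1) gives $b'\le b$ and $a\le a'$. ∎

### 5.3 The Reduction

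**Lemma 5.3.** *Fix $g$. From a 2-CSP instance over $\Omega$ with a path decomposition of width $\mathsf{pw}$, one can construct in polynomial time an equivalent instance with regular relations, with the following properties. Its units come from a fixed finite list. All edges between units belong to links. The units are ordered so that at most $\mathsf{pw}+2$ links leave any prefix.*

*Proof.* We may assume that every constraint accepts some pair. We may also assume that it involves two distinct variables, at the cost of increasing the width by one. Assign each constraint to a bag containing its variables, and order the constraints by their bags.

We create one unit for each constraint. For each of its two variables, the unit has an input block if the variable occurs in an earlier constraint, and an output block if it occurs in a later one.

Let $W\subseteq\Omega^2$ be the set of accepted pairs. In solution $u\in W$, the blocks of each variable are to carry the value that $u$ gives to this variable. This specifies $\chi_v$, $\iota_v$ and the expected number $x_v$ for every port $v$.

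We check the assumptions of Lemma 5.1 block by block. Let an output block carry the word $(a_i(u),b_i(u))_{i=1}^g$ in solution $u$. Then
$$\sum_v\chi_v(u)x_v(u')=\sum_ia_i(u)b_i(u').$$
For an input block, the same holds with $u$ and $u'$ exchanged on the right. For $u=u'$ the sum is even, because every state occurs an even number of times. This gives assumption 2.

In Cases C and M we have $m_0=1$, so assumption 1 is void. In Case F, all first coordinates are congruent to a fixed $a_0\in\{0,r\}$ modulo $e$, and all second coordinates are divisible by $f$. Therefore
$$\sum_ia_i(u)b_i(u')\equiv a_0\sum_ib_i(u')\pmod m,$$
and the right side does not depend on $u$ or $u'$. If $m_0=0$, then $e=m>r$, so all first coordinates equal $a_0$ and the congruence is an equality. This gives assumption 1.

Let the unit be the graph provided by Lemma 5.1, with relation $\{S_u:u\in W\}$. Only finitely many different units arise, so they can be hard-coded.

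For any two consecutive occurrences of a variable, link the output block of the first to the input block of the second. Every link that leaves a prefix belongs to a different variable of a single bag, which gives the bound on their number.

A selection that respects the relations chooses an accepted pair for each constraint, and it satisfies all vertices other than ports. By Lemma 5.2, it satisfies all ports exactly if the chosen pairs agree on every variable. ∎

## 6 Replacing Relations with Gadgets

The gadgets of this section are variants of those of Greilhuber and Marx [10] and Focke et al. [8]. We include proofs because we need them for arbitrary cofinite $\rho$.

### 6.1 Realizing Regular Relations

**Lemma 6.1.** *There are a graph $F$, a vertex $p\in V(F)$ and an integer $\gamma$ such that $F$ has a $(\sigma,\rho)$-set of size $\gamma$ containing $p$, and the following holds. Suppose that $F$ is attached to another graph by a single edge at $p$. Then every set that satisfies all vertices of $F$ contains at least $\gamma$ of them, and it contains $p$ if equality holds.*

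*Proof.* Let $\mu=\min\sigma$.

- If $\mu=0$ and $1\in\rho$, let $F$ consist of $p$ and two pendant vertices, and put $\gamma=1$. The set $\{p\}$ is a solution. If $p$ is unselected, both pendant vertices must be selected.
- If $\mu=1$ and $1\in\rho$, let $F$ be a path on four vertices with $p$ an inner vertex, and put $\gamma=2$. The two ends force both inner vertices to be selected, and these form a solution.
- Otherwise, let $F$ be a clique on $\gamma=\mu+1$ vertices. Selecting all of them is a solution, and we show that it is forced. If $\mu\le1$, then $1\notin\rho$, so a vertex of degree one must be selected. This gives the claim for $\mu=0$, and for $\mu=1$ that vertex in turn forces $p$. If $\mu\ge2$, any selected vertex other than $p$ forces the whole clique. If there is no such vertex, then $p$ must be selected to satisfy the others, but $p$ then has at most $1<\mu$ selected neighbors. ∎

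A set $S$ *passes the test* on a nonempty vertex set $U$ if $|S\cap U|=1$ (when $\rho$ is finite), or if $|S\cap U|\ge1$ (when $\rho$ is cofinite).

The *test gadget* on $U$ has a new vertex adjacent to all of $U$ and to the vertices $p$ of $r-1$ copies of $F$. If $\rho$ is finite, it has a second such vertex, with $\min\rho-1$ copies of $F$. Its *cost* is $\gamma$ times the number of copies of $F$.

By Lemma 6.1, a set that satisfies all vertices of the gadget selects at least as many of them as the cost. If equality holds, all vertices $p$ are selected and the one or two neighbors of $U$ in the gadget are not. Their being satisfied then means exactly that the test is passed. Conversely, a set that passes the test can be extended in this way.

**Lemma 6.2.** *For every regular relation $\mathcal R$ on $Z$, one can attach new vertices to $Z$ and choose an integer $\Gamma$ such that the following hold.*

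1. *Every set $S$ that satisfies all new vertices contains at least $\Gamma$ vertices among $Z$ and the new vertices. If equality holds, then $S\cap Z\in\mathcal R$, and no new neighbor of $Z$ is selected.*
2. *Every member of $\mathcal R$ extends to such a set with equality.*

*Proof.* Let $N$ be the common size of the members of $\mathcal R$. We first choose tests that are passed by every member, and such that every set passing all of them contains a member.

If $\rho$ is cofinite, test every subset of $Z$ that meets all members. If $S$ contains no member, then $Z\setminus S$ is such a subset, and $S$ fails its test.

If $\rho$ is finite, let $z_R$ be a vertex that lies only in the member $R$. Test $\{z_R:R\in\mathcal R\}$. For every other vertex $v\in Z$, test $\{v\}\cup\{z_R:v\notin R\}$. The first test picks one member $R$, and the others force $S\cap Z=R$.

Attach $N+1$ copies of the gadget for each test, and let $\Gamma$ be $N$ plus their total cost. If some test fails, each of its $N+1$ gadgets exceeds its cost, and more than $\Gamma$ vertices are selected. Otherwise $S\cap Z$ contains a member, and at least $\Gamma$ vertices are selected. Equality forces $S\cap Z$ to be that member and every gadget to meet its cost exactly. This proves the first statement. The second follows by extending the member inside each gadget. ∎

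### 6.2 Finishing the Lower Bound Proof

*Proof of Main Theorem 1.4.* Note that $c\ge2$, and assume without loss of generality that $\varepsilon<1$. The number $|\Omega|$ is the largest of at most $(g+1)^c$ multinomial coefficients that sum to $c^g$. Hence $|\Omega|\ge c^g/(g+1)^c$. Fix a multiple $g$ of $2c$ for which $|\Omega|\ge3$ and $(c-\varepsilon)^g<|\Omega|$.

Given a 2-CSP instance over $\Omega$, apply Lemma 5.3. Then apply Lemma 6.2 to each unit. Let $G$ be the resulting graph, and let $\ell$ be the sum of the values $\Gamma$ over all units.

A solution of the instance with relations extends to a $(\sigma,\rho)$-set of $G$ of size $\ell$. Conversely, a $(\sigma,\rho)$-set of $G$ of size at most $\ell$ must meet the bound $\Gamma$ exactly for every unit. It therefore respects all relations and selects no new neighbor of a unit. Its restriction to the units is a solution of the instance with relations.

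We build a linear expression for $G$ one unit at a time. Each unit, together with its gadgets, has constant size, so we create it with a private label for each vertex and add its edges. We join its input classes to the labels that hold the linked output classes. We then move all finished vertices, including those old output classes, to a single discard label. Finally, we give each new output class one free label.

At most $\mathsf{pw}+2$ output blocks are kept between units, so the expression uses $k=g\cdot\mathsf{pw}+O(1)$ labels.

An algorithm with running time $(c-\varepsilon)^k\cdot|\Phi|^{O(1)}$ would now solve 2-CSP-$|\Omega|$ in time $\bigl((c-\varepsilon)^g\bigr)^{\mathsf{pw}}\cdot|I|^{O(1)}$. Since $(c-\varepsilon)^g<|\Omega|$, Theorem 3.1 implies that the pw-SETH fails. ∎

## References

[1] D. Bini. Relations between exact and approximate bilinear algorithms. Applications. *Calcolo* 17, 1980.

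[2] H. L. Bodlaender, E. J. van Leeuwen, J. M. M. van Rooij, and M. Vatshelle. Faster algorithms on branch and clique decompositions. *MFCS* 2010.

[3] N. Bojikian and S. Kratsch. A tight Monte-Carlo algorithm for Steiner Tree parameterized by clique-width. *ICALP* 2024.

[4] B.-M. Bui-Xuan, J. A. Telle, and M. Vatshelle. Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems. *Theor. Comput. Sci.* 511, 2013.

[5] B. Courcelle and S. Olariu. Upper bounds to the clique width of graphs. *Discrete Appl. Math.* 101, 2000.

[6] R. Curticapean and D. Marx. Tight conditional lower bounds for counting perfect matchings on graphs of bounded treewidth, cliquewidth, and genus. *SODA* 2016.

[7] J. Focke, D. Marx, F. Mc Inerney, D. Neuen, G. S. Sankar, P. Schepper, and P. Wellnitz. Tight complexity bounds for counting generalized dominating sets in bounded-treewidth graphs. Part I: Algorithmic results. arXiv:2211.04278.

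[8] J. Focke, D. Marx, F. Mc Inerney, D. Neuen, G. S. Sankar, P. Schepper, and P. Wellnitz. Tight complexity bounds for counting generalized dominating sets in bounded-treewidth graphs. Part II: Hardness results. arXiv:2306.03640.

[9] S. Gaspers. A refutation of #ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699.

[10] J. Greilhuber and D. Marx. The price of being partial: Complexity of partial generalized dominating set on bounded-treewidth graphs. arXiv:2506.01645.

[11] F. Hegerfeld and S. Kratsch. Towards exact structural thresholds for parameterized complexity. *IPEC* 2022.

[12] R. Kannan and A. Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. *SIAM J. Comput.* 8, 1979. (Used for the lattice computations in Section 4.3.)

[13] I. Katsikarelis, M. Lampis, and V. Th. Paschos. Structural parameters, tight bounds, and approximation for $(k,r)$-center. *Discrete Appl. Math.* 264, 2019.

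[14] M. Lampis. Finer tight bounds for coloring on clique-width. *SIAM J. Discrete Math.* 34, 2020.

[15] M. Lampis. The primal pathwidth SETH. *SODA* 2025.

[16] M. Lampis and M. Vasilakis. The primal pathwidth ETH. arXiv:2612.30809.

[17] D. Lokshtanov, D. Marx, and S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. *ACM Trans. Algorithms* 14, 2018.

[18] J. M. M. van Rooij. A generic convolution algorithm for join operations on tree decompositions. *CSR* 2021.

[19] J. A. Telle. Complexity of domination-type problems in graphs. *Nordic J. Comput.* 1, 1994.

[20] F. Yates. *The Design and Analysis of Factorial Experiments.* Imperial Bureau of Soil Science, 1937.
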